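\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\EE{\mathbb{E}}
\newcommand\PP{\mathbb{P}}
\newcommand\cC{\mathcal{C}}
\newcommand\cK{\mathcal{K}}
\newcommand\cM{\mathcal{M}}
\newcommand\cT{\mathcal{T}}
\newcommand\one{\mathbf{1}}
\newcommand\av[1]{\langle #1\rangle}
\DeclareMathOperator\vol{vol}

\begin{document}

\title[The volume of the group cone]{Numerical semigroups, polyhedra, and entropy: \\ the volume of the group cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Numerical semigroups of multiplicity $m$ and large genus $g$ are counted by a quasipolynomial in $g$, and those containing two coprime integers $n$ and $q$ are counted by a quasipolynomial in $q$. Kaplan and O'Neill expressed the leading coefficients $\gamma(m)$ and $\lambda(n)$ as volumes of cross sections of the group cone. We determine how both decay. We prove that $\gamma(m) = e^{(\kappa+o(1))\sqrt m}/(4^m m!)$, where $\kappa$ is the value of an explicit concave maximization problem, and that $\lambda(n) = e^{-(1/4+o(1))\log^2 n}/n!$. The second formula closes the factorial gap in the bounds of Hellus and Waldi. We also estimate both counting functions uniformly and describe a typical semigroup with $g/m$ and $m$ large. The proof of the first formula also determines the asymptotics of the logarithm of the volume of the metric polytope, which Kozma, Meyerovitch, Peled and Samotij found up to a constant factor.
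\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A \emph{numerical semigroup} is an additive submonoid $S \subseteq \ZZ_{\ge 0}$ that omits only finitely many nonnegative integers. The number of omitted integers is the \emph{genus} of $S$, the largest of them is the \emph{Frobenius number}, and the least positive element $m$ of $S$ is the \emph{multiplicity}. The least elements of $S$ in the residue classes modulo $m$ form its \emph{Ap\'ery set}.

Kaplan and O'Neill \cite{KO} showed that two counting problems for numerical semigroups are governed by a single polyhedron. For a finite abelian group $G$, the \emph{group cone} is
\[
\cC(G) = \{x \in \RR_{\ge 0}^{G \setminus \{0\}} : x_a + x_b \ge x_{a+b} \text{ whenever } a,\ b,\ a+b \ne 0\}.
\]
They wrote the leading coefficient in each problem as a sum over a triangulation of this cone, with $G$ cyclic, and computed the first few values. We recall the two problems and state the asymptotic answer to each. All logarithms are natural.

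\subsection{Semigroups of given multiplicity and genus}
Let $N_m(g)$ count the numerical semigroups of multiplicity $m$ and genus $g$. The sum $\sum_m N_m(g)$ grows like the Fibonacci numbers \cite{Zhai}, and a recent preprint proves that it is nondecreasing \cite{Liu}. That sum is dominated by semigroups whose Frobenius number is a bounded multiple of $m$, a range in which much is known \cite{Li,Zhu}. At the other extreme, for fixed $m$ and large $g$, the function $N_m(g)$ is a quasipolynomial of degree $m-2$ with constant leading coefficient $\gamma(m)$ \cite{ARS,Kaplan}. Write $|x|$ for the sum of the coordinates of $x$, and let $\gamma(G)$ be the relative volume of $\{x \in \cC(G) : |x| = 1\}$. Then $\gamma(m) = \gamma(\ZZ_m)$.

Throughout, $\xi, \xi_1, \xi_2, \xi_3$ are independent exponential random variables of mean $1$, and $y_+ = \max(y,0)$. Set
\begin{equation}\label{eq:kappa}
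\kappa = \sup_r \Big\{ 3\,\EE[\xi\, r(\xi)] - \tfrac13\, \EE\big(r(\xi_1)+r(\xi_2)+r(\xi_3)\big)_+^3 \Big\},
\end{equation}
where $r$ ranges over bounded measurable functions. We will see that $1.32 < \kappa < 1.57$.

\begin{thm}\label{t:gamma}
As $m \to \infty$, uniformly over abelian groups $G$ of order $m$,
\[
\gamma(G) = \frac{e^{(\kappa + o(1))\sqrt m}}{4^m\, m!}.
\]
Moreover, uniformly over $g \ge 4m$,
\[
N_m(g) = \frac{g^{m-2}}{4^m\, m!}\exp\Big((\kappa + o(1))\sqrt m + O(m^2/g)\Big).
\]
\end{thm}

The proof also describes the semigroups being counted.

\begin{thm}\label{t:typical}
Suppose $m \to \infty$ and $g/m \to \infty$, and choose $S$ uniformly among the numerical semigroups of multiplicity $m$ and genus $g$. Divide the nonzero Ap\'ery elements of $S$ by $g$. In probability, their empirical distribution tends to the density $4e^{-x}$ on $[\log 2, \log 4]$, their minimum tends to $\log 2$, and their maximum tends to $\log 4$. In particular, the Frobenius number of $S$ is $(\log 4 + o(1))g$ with probability $1 - o(1)$.
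\end{thm}

\subsection{Semigroups containing two given integers}
For coprime $n$ and $q$, let $o(n,q)$ count the numerical semigroups containing both. Hellus and Waldi \cite{HW} showed that $o(n,q)$ agrees with a quasipolynomial in $q$ of degree $n-1$, whose leading coefficient satisfies
\[
\frac{1}{(n-1)!\, n!} \le \lambda(n) \le \frac{1}{(n-1)\, n!}.
\]
See \cite{CHK} for another approach to $o(n,q)$. The two bounds differ by a factor of $(n-2)!$, and neither is correct to within a power of $n$.

\begin{thm}\label{t:lambda}
As $n \to \infty$, uniformly over $q > n$ coprime to $n$,
\[
o(n,q) = \binom{q+n-1}{n-1} e^{-(1/4 + o(1))\log^2 n}.
\]
Consequently, $\lambda(n) = e^{-(1/4+o(1))\log^2 n}/n!$.
\end{thm}

\subsection{Triangle inequalities and entropy}
The inequalities defining $\cC(G)$ are triangle inequalities. The \emph{metric polytope} $\cM_n \subset [0,2]^{\binom n2}$ is cut out by all triangle inequalities on $n$ points. Kozma, Meyerovitch, Peled and Samotij \cite{KMPS} proved that
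\[
(1/6 + o(1))\,n^{3/2} \le \log\vol(\cM_n) \le O(n^{3/2}).
\]
Our proof of Theorem~\ref{t:gamma} shows that a limiting constant exists here too, and that it exceeds $1/6$.

\begin{thm}\label{t:metric}
We have $\log \vol(\cM_n) = (\kappa' + o(1))\,n^{3/2}$, where
\[
\kappa' = \sup_{r,\ r' \le 0} \Big\{ \tfrac12\,\EE[\xi(r(\xi) + r'(\xi))] - \tfrac1{12}\, \EE\big(r(\xi_1)+r(\xi_2)+r'(\xi_3)\big)_+^3 \Big\}.
\]
Here $r$ and $r'$ are bounded and measurable, and only $r'$ is required to be nonpositive. Moreover, $0.27 < \kappa' < 0.40$.
\end{thm}

Both polyhedra contain boxes of the form $[t,2t]^d$. We show that most of the volume is accounted for by points near the best such box, and then compute the contribution of its boundary layer. The closest earlier work is \cite{KMPS}, from which we take the idea of bounding violated triangle inequalities by conditional mutual information; see also \cite{KS}. Revealing coordinates in random order is a standard device in entropy arguments \cite{Rad}. A related critical regime, for triangle-free random graphs, is studied by other methods in \cite{JPPS}. Two further steps give the exact constants.

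\begin{itemize}
\item
A sampling argument shows that the expected weight of violations barely changes as coordinates are revealed. The entropy lost to violations can then be integrated with no loss in the constant.

\item
Written in terms of level sets, the resulting optimization problem is concave, in the spirit of displacement convexity \cite{McCann}. Jensen's inequality then shows that nothing is gained by exploiting the additive structure of $G$.
\end{itemize}

Our results are asymptotic. They do not produce the triangulation requested in \cite{KO}, they do not settle the conjecture $N_m(g) \le N_m(g+1)$ of \cite{Kaplan}, and we have no closed form for $\kappa$ or $\kappa'$.

Section~\ref{sec:background} fixes notation and collects the tools we need. Section~\ref{sec:box} locates the box, and Section~\ref{sec:layer} treats its boundary layer. In Section~\ref{sec:kunz} we deduce Theorems~\ref{t:gamma}, \ref{t:typical} and~\ref{t:metric}. Section~\ref{sec:over}, which can be read on its own, proves Theorem~\ref{t:lambda}.

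\section{Background}
\label{sec:background}

We treat the group cone and the metric polytope together.

\begin{defn}\label{d:settings}
We work in one of the following two settings.
\begin{itemize}
\item[(G)]
$G$ is an abelian group of order $m$, $V = G \setminus \{0\}$, and $\cT$ is the set of triples $(a,b,a+b) \in V^3$ with $a \ne b$. We put $\cK = \cC(G)$, $D = m$, $\rho = 2$ and $t_0 = \log 2$, and we let $\nu$ be the measure $4e^{-x}\,dx$ on $[0,\infty)$.

\item[(M)]
$V$ is the edge set of the complete graph on $n$ points, and $\cT$ is the set of ordered triples of edges forming a triangle. We put $\cK = \cM_n$, $D = 2n$, $\rho = 1$ and $t_0 = 1$, and we let $\nu$ be Lebesgue measure on $[0,2]$.
\end{itemize}
In both settings, $d = |V|$ and $Z = \nu^V(\cK)$. Asymptotics are as $D \to \infty$, uniformly in $G$.
\end{defn}

Every $x \in \cK$ satisfies $x_a + x_b \ge x_c$ for $(a,b,c) \in \cT$. Two entries of a triple determine the third. Each $v \in V$ occupies a given position in at most $D$ triples, and $|\cT| = (1 - O(1/D))Dd$. Since $\nu[t_0,2t_0] = 1$ and $[t_0,2t_0]^V \subset \cK$, we have $Z \ge 1$.

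In setting (G), relative volume on a hyperplane $|x| = s$ is Lebesgue measure after deleting one coordinate. Integrating over $s$ gives
\begin{equation}\label{eq:Zgamma}
Z = 4^{m-1}(m-2)!\,\gamma(G).
\end{equation}
Likewise, under $\nu^V$ restricted to any cone of positive measure and normalized, $|x|$ has the Gamma distribution of shape $m-1$, so $|x| = (1+o(1))m$ with probability $1-o(1)$. Summing $x_c \le x_a + x_{c-a}$ over $a \ne 0,c$ gives
\begin{equation}\label{eq:maxcoord}
x_c \le 2|x|/m \qquad \text{for all } x \in \cC(G).
\end{equation}

For functions on $V$, put $\Theta(f_1,f_2,f_3) = \sum_{(a,b,c) \in \cT} f_1(a)f_2(b)f_3(c)$ and
\[
\|f\| = \max_\chi \Big| \sum_{v \in V} f(v)\chi(v) \Big|.
\]
In setting (G), $\chi$ ranges over the characters of $G$. In setting (M), it ranges over the functions $ij \mapsto (u_iu_j' + u_ju_i')/2$ with $u,u' \in \{\pm1\}^n$. We write $U_s$ for a random subset of $V$ containing each element independently with probability $s$, and $V_s = V \setminus U_s$.

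\begin{lemma}\label{l:norm}
The following hold.
\begin{enumerate}[(a)]
\item
$|\Theta(f_1,f_2,f_3)| \le 2D\|f_1\|\,\|f_2\|_\infty\|f_3\|_\infty$, and similarly with $\|\cdot\|$ placed on $f_2$ or $f_3$.
\item
For every $F \subseteq V$, we have $\EE\|\one_F(\one_{U_s} - s)\| = O\big(\sqrt{|F|\,d\log D/D}\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In setting (G), extend each function by $0$ to $G$. By Fourier inversion and Parseval's identity, the sum over all pairs $(a,b)$ has absolute value at most $\|f_1\|\,\|f_2\|_2\|f_3\|_2$. There are $m$ terms with $a = b$, and $\|f_1\|_\infty \le \|f_1\|$. In setting (M), fix the point shared by the second and third edges. What remains is a bilinear form with matrix $f_1$, whose absolute value is at most $2\|f_1\|\,\|f_2\|_\infty\|f_3\|_\infty$. The other positions are treated in the same way, proving (a). Part (b) is Hoeffding's inequality with a union bound over the $\exp(O(d\log D/D))$ choices of $\chi$.
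\end{proof}

If a probability measure $\mu$ has density $f$ with respect to a power of $\nu$, its \emph{entropy} is $H(\mu) = -\int \log f\, d\mu$. The entropy of a random vector is that of its law. The normalized restriction of $\nu^V$ to a set $\Omega$ has entropy $\log\nu^V(\Omega)$. We use the chain rule, the fact that conditioning reduces entropy, and Gibbs' inequality
\begin{equation}\label{eq:gibbs}
H(\mu) + \int F\,d\mu \le \log\int e^F d\nu.
\end{equation}
We write $I(\,\cdot\,;\cdot \mid \cdot\,)$ for conditional mutual information. If an event is null for a probability measure $P$ and has probability $p$ under $Q$, then the Kullback--Leibler divergence satisfies
\begin{equation}\label{eq:KL}
\mathrm{KL}(P\,\|\,Q) \ge -\log(1-p) \ge p.
\end{equation}

Now let $x$ be a random point of $\cK$ with finite entropy, independent of the sets $U_s$. We call the coordinates in $U_s$ \emph{revealed}. Let $\mu_v = \mu_v^s$ be the conditional law of $x_v$ given $(U_s, x_{U_s})$, and for $(a,b,c) \in \cT$ let
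\[
p_{abc} = (\mu_a \otimes \mu_b \otimes \mu_c)\{(y_1,y_2,y_3) : y_1 + y_2 < y_3\}.
\]
The function $\Phi(s) = \EE H(x_{U_s})$ is a polynomial with $\Phi(0) = 0$ and $\Phi(1) = H(x)$. Put $I_{uv} = \EE\, I(x_u;x_v \mid x_{U_s \setminus \{u,v\}})$. Differentiating and applying the chain rule gives
\begin{align}
\label{eq:phi1}
\Phi'(s) &= \frac{1}{1-s}\,\EE\sum_{v \in V_s} H(\mu_v), \\
\label{eq:phi2}
-\Phi''(s) &= \sum_{u \ne v} I_{uv} = \frac{1}{(1-s)^2}\,\EE\sum_{u \ne v \in V_s} I(x_u;x_v \mid x_{U_s}),
\end{align}
where the sums in \eqref{eq:phi2} are over ordered pairs. In particular, $\Phi$ is concave.

\section{The dominant box}
\label{sec:box}

In this section we show that a random point of nearly maximal entropy lies close to a box. Fix $\eta = \eta(D) \to 0$ with $\eta \ge D^{-0.495}$, and put $\Lambda = \log(1/\eta)$.

\begin{defn}
Let $\mu$ be a probability measure on $[0,3]$ having a density with respect to $\nu$. Choose quantiles $\ell(u)$ and $r(u)$ with $\mu[0,\ell(u)] = \mu[r(u),3] = u$. The \emph{effective endpoints} of $\mu$ are
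\[
L(\mu) = \sup_{\eta \le u \le 1/4}\big(\ell(u) - 4\Lambda u\big) \qquad \text{and} \qquad R(\mu) = \inf_{\eta \le u \le 1/4}\big(r(u) + 4\Lambda u\big).
\]
Both lie in $[-4\Lambda\eta, 3 + 4\Lambda\eta]$.
\end{defn}

\begin{lemma}\label{l:endpoints}
For large $D$, the following hold.
\begin{enumerate}[(a)]
\item
$H(\mu) \le \frac\rho2 (R(\mu) - 2L(\mu))$. In setting {\rm (M)}, also $H(\mu) \le R(\mu) - L(\mu) - 1$.
\item
Each of $[0, L(\mu) + 4\Lambda\eta]$ and $[R(\mu) - 4\Lambda\eta, 3]$ has $\mu$-measure at least $\eta$.
\item
If $p = (\mu_1 \otimes \mu_2 \otimes \mu_3)\{y_1 + y_2 < y_3\}$, then
\[
R(\mu_3) - L(\mu_1) - L(\mu_2) \le O\big(\Lambda(\eta + p^{1/3})\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ell = \ell(u)$ and $r = r(u')$ with $u,u' \in [\eta,1/4]$. In setting (G) we have $\nu[\ell,r] \le e^{r-2\ell}$, since $(e^{-\ell} - 2e^{-r})^2 \ge 0$. In setting (M) we have $\nu[\ell,r] \le e^{r-\ell-1} \le e^{r/2-\ell}$. Let $A$ be any of these exponents, so that $A \ge -3$. Applying \eqref{eq:gibbs} with $F = 0$ on $[\ell,r]$ and $F = -\Lambda$ elsewhere gives
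\[
H(\mu) \le \Lambda(u+u') + \log(e^A + 4\eta) \le A + 2\Lambda(u+u'),
\]
and (a) follows. Part (b) is immediate from the definition.

For (c), take $u = \max(\eta, 2p^{1/3})$. If $u > 1/4$, the claim is trivial. Otherwise the quantiles satisfy $r_3(u) \le \ell_1(u) + \ell_2(u)$, as the reverse inequality would force $p \ge u^3$. The left side of (c) is then at most $12\Lambda u$.
\end{proof}

Write $L_v = L(\mu_v)$, $R_v = R(\mu_v)$ and $\Delta_{abc} = R_c - L_a - L_b$ for unrevealed coordinates. For functions of vertices and of triples, respectively, set
\[
\av{F} = \frac{1}{(1-s)d}\sum_{v \in V_s} F_v \qquad \text{and} \qquad \av{F}_\cT = \frac{1}{(1-s)^3Dd}\sum_{(a,b,c) \in \cT \cap V_s^3} F_{abc}.
\]
Put $\omega = 1/D + \|\one_{U_s} - s\|/d$, so that $\EE\,\omega = O(\eta)$ by Lemma~\ref{l:norm}(b). By Lemma~\ref{l:norm}(a), we may replace $\one_{V_s}$ by the constant $1-s$ in any position of $\Theta$. Hence, for $s \le 1/2$ and bounded functions $F,F'$ on $V_s$,
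\begin{equation}\label{eq:averages}
\av{F_a}_\cT = \av{F} + O(\omega), \quad \text{and in setting (G),} \quad \av{F_aF'_b}_\cT = \av{F}\av{F'} + O(\omega).
\end{equation}
The same holds for any other position, or pair of positions, in the triple.

\begin{lemma}\label{l:goodtime}
Let $x$ be a random point of $\cK \cap [0,3]^V$ with $H(x) \ge -\eta d$. There is $s \in [\frac1{10},\frac15]$ for which
\[
\EE\av{H(\mu_v)} \ge -O(\eta\Lambda^2), \qquad \EE\av{|\Delta|}_\cT = O(\eta\Lambda^2), \qquad \EE\av{p}_\cT = O(\eta\Lambda^2/D).
\]
\end{lemma}

\begin{proof}
Let $h(s) = \Phi'(s)/d = \EE\av{H(\mu_v)}$. This function is nonincreasing, is at most $\log 4$, and has $\int_0^1 h \ge -\eta$.

Fix $s \le 1/2$. The conditional joint law of $(x_a,x_b,x_c)$ satisfies the triangle inequality. So by \eqref{eq:KL}, if $U_s = U$ avoids $a,b,c$, the mean of $p_{abc}$ is at most
\[
I(x_a;x_b \mid x_U) + I(x_a;x_c \mid x_U) + I(x_b;x_c \mid x_{U \cup \{a\}}).
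\]
Averaging over $U$ gives $\EE[\one_{a,b,c \in V_s}\,p_{abc}] \le (I_{ab} + I_{ac} + I_{bc})/s$. By \eqref{eq:phi2},
\begin{equation}\label{eq:pbound}
\EE\av{p}_\cT = O\big(|h'(s)|/(sD)\big).
\end{equation}
Lemma~\ref{l:endpoints}(a) and \eqref{eq:averages} give the first estimate below. Lemma~\ref{l:endpoints}(c), \eqref{eq:pbound} and the inequality $p^{1/3} \le \eta/s + ps^2/\eta^2$ give the second:
\begin{equation}\label{eq:diffineq}
h(s) \le \frac\rho2\,\EE\av{\Delta}_\cT + O(\eta), \qquad \EE\av{\Delta_+}_\cT = O\Big(\frac{\Lambda\eta}{s} + \frac{\Lambda\, s|h'(s)|}{D\eta^2}\Big).
\end{equation}

Let $A = \int_0^{1/2} h$ and $B = \int_0^{1/2} s|h'(s)|\,ds$. Integrate \eqref{eq:diffineq} over $[\eta,1/2]$, and use $h \le \log 4$ on $[0,\eta]$. Since $\Lambda/(D\eta^2) \to 0$, we get $A \le O(\eta\Lambda^2) + o(1)B$. On the other hand, $B = A - h(1/2)/2$ and $-\eta \le A + h(1/2)/2$, so $B \le 2A + \eta$. It follows that $B = O(\eta\Lambda^2)$ and $h(1/2) \ge -O(\eta\Lambda^2)$.

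Choose $s \in [\frac1{10},\frac15]$ with $|h'(s)| = O(\eta\Lambda^2)$. The three claims follow from $h(s) \ge h(1/2)$, from \eqref{eq:diffineq} and $|\Delta| = 2\Delta_+ - \Delta$, and from \eqref{eq:pbound}.
\end{proof}

\begin{prop}\label{p:localG}
In setting {\rm (G)}, let $x$ be a random point of $\cK \cap [0,3]^V$ with $H(x) \ge -\eta d$. With probability $1 - o(1)$, there is $t \in \eta\ZZ \cap [0,4]$ such that all but at most $\Lambda^4/\eta$ coordinates of $x$ lie in $[t - \eta\Lambda^4, 2t + \eta\Lambda^4]$.
\end{prop}

\begin{proof}
Take $s$ from Lemma~\ref{l:goodtime}, and let $t = \av{L}$. Multiply $\Delta_{abc}$ by the sign of $R_c - 2t$, or by the sign of $\av{R} - t - L_a$, and average using \eqref{eq:averages}. This bounds both $\av{|R - 2t|}$ and $\av{|\av R - t - L|}$ by $\av{|\Delta|}_\cT + O(\omega)$. Therefore
\[
\EE\av{|L - t| + |R - 2t|} = O(\eta\Lambda^2).
\]
By Markov's inequality, with probability $1-o(1)$ the set
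\[
V' = \{v \in V_s : |L_v - t| + |R_v - 2t| \le \eta\Lambda^3\}
\]
has at least $0.79m$ elements.

Suppose this happens. Two translates of $\pm V'$ share at least $0.58m$ elements, and for $c \ne 0$ the equation $2a = c$ has at most $m/2$ solutions. So each $v \in V$ is the first entry of at least $m/20$ triples whose other entries lie in $V'$, and the last entry of at least $m/20$ such triples. By Lemma~\ref{l:endpoints}(b), for $v \in V_s$ these triples satisfy
\[
p_{vbc} \ge \eta^2\mu_v(-\infty, t - 3\eta\Lambda^3) \qquad \text{and} \qquad p_{abv} \ge \eta^2\mu_v(2t + 3\eta\Lambda^3, \infty),
\]
respectively. Call a coordinate an \emph{outlier} if it lies outside $[t - 3\eta\Lambda^3, 2t + 3\eta\Lambda^3]$. Both $t$ and $V'$ are determined by the revealed data. Given those data, the expected number of unrevealed outliers is thus $O(m\av{p}_\cT/\eta^2)$, and this quantity has mean $O(\Lambda^2/\eta)$.

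Let $k = \lceil\Lambda^3/\eta\rceil$. With probability $1 - o(1)$, there are fewer than $k/2$ unrevealed outliers. Since $U_s$ is independent of $x$, with probability $1-o(1)$ at least half of the $k$ smallest coordinates and half of the $k$ largest are unrevealed. There are then fewer than $2k$ outliers in all. Rounding $t$ completes the proof.
\end{proof}

For the metric polytope, symmetry lets us exclude outliers altogether.

\begin{prop}\label{p:localM}
With probability $1 - o(1)$, every coordinate of a uniform random point $x \in \cM_n$ is at least $1 - D^{-0.49}$.
\end{prop}

\begin{proof}
Take $\eta = D^{-0.495}$, and take $s$ from Lemma~\ref{l:goodtime}. Fix a triangle $a,b,c$, and let $\EE'$ denote expectation given that its edges are unrevealed. By symmetry, and because conditioning reduces entropy,
\[
\EE'|\Delta_{abc}| = O(\eta\Lambda^2), \qquad \EE'p_{abc} = O(\eta\Lambda^2/D), \qquad \EE'H(\mu_a) \ge -O(\eta\Lambda^2).
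\]
Thus $\EE'R_a = 2\EE'L_a + O(\eta\Lambda^2)$, and the second bound in Lemma~\ref{l:endpoints}(a) gives $\EE'R_a \ge 2 - O(\eta\Lambda^2)$. As $R_a \le 2 + 4\Lambda\eta$, we get $\EE'|R_a - 2| = O(\eta\Lambda^2)$. The identity
\[
2L_a = R_b + R_c - R_a - \Delta_{abc} - \Delta_{acb} + \Delta_{bca}
\]
then gives $\EE'|L_a - 1| = O(\eta\Lambda^2)$. The same estimates hold for $b$ and $c$.

Let $y = |1 - R_c + L_b| + 8\Lambda\eta$, so that $\EE'y = O(\eta\Lambda^2)$. Lemma~\ref{l:endpoints}(b) gives $\mu_a(-\infty,1-y) \le p_{abc}/\eta^2$, which has mean $O(\eta)$. Apply \eqref{eq:gibbs} with $F$ equal to $-\Lambda$ below $1-y$, to $1$ on $[1-y,1)$, and to $0$ on $[1,2]$. We obtain
\[
\mu_a[0,1) \le -H(\mu_a) + ey + \eta + (\Lambda+1)\,\mu_a(-\infty,1-y).
\]
Hence $\PP(x_a < 1) = O(\eta\Lambda^2)$.

Next let $z = \eta\Lambda^4$. Subadditivity of entropy gives $H(x_a) \ge H(x)/d \ge 0$. Applying \eqref{eq:gibbs} with $F = -\Lambda\one_{[0,1+z)}$ yields
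\[
\PP(x_a < 1+z) \ge (z - 2\eta)/\Lambda \ge e\,\PP(x_a < 1).
\]
Since $\cM_n$ is convex, the distribution function of $x_a$ is log-concave \cite{Prekopa}. Therefore $\PP(x_a < 1 - jz) \le e^{-j}$ for all $j \ge 0$. Take $j = 3\log n$ and sum over $a$.
\end{proof}

\section{The boundary layer}
\label{sec:layer}

We now compute the measure of the part of $\cK$ near the box. For bounded measurable functions $r$ and $r'$, define
\[
J(r,r') = \rho\,\EE[\xi r(\xi)] + \EE[\xi r'(\xi)] - \frac{\rho^2}{12}\,\EE\big(r(\xi_1)+r(\xi_2)+r'(\xi_3)\big)_+^3.
\]
Let $J^*$ be the supremum of $J$, subject to $r' \le 0$ in setting (M).

\begin{lemma}\label{l:constants}
We have $J^* = \kappa$ in setting {\rm (G)} and $J^* = \sqrt8\,\kappa'$ in setting {\rm (M)}. Moreover, $1.32 < \kappa < 1.57$ and $0.27 < \kappa' \le \kappa/4$.
\end{lemma}

\begin{proof}
In setting (G), put $\bar r = (2r + r')/3$. Averaging over the three possible positions of $r'$ and using the convexity of $y_+^3$ gives $J(r,r') \le J(\bar r,\bar r)$, so $J^* = \kappa$. In setting (M), rescale $r$ and $r'$ by $\sqrt2$.

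Let $W = \xi_1\xi_2\xi_3$ and $Y = \sum_i r(\xi_i)$. The expression in \eqref{eq:kappa} equals $\EE[WY - Y_+^3/3]$, which is at most $\frac23\EE W^{3/2} = \frac23\Gamma(5/2)^3 < 1.57$. Truncations of $r(\xi) = b(\xi - 2/3)$ give $\kappa \ge 4b - 40e^{-2}b^3$, which exceeds $1.32$ at $b = e/\sqrt{30}$. Truncations of $r(\xi) = \xi/\sqrt6$, with $r' = 0$, give $\kappa' \ge 2/(3\sqrt6) > 0.27$. Finally, when $r' \le 0$, the expression defining $\kappa'$ is at most a quarter of $J(r,r')$ with $\rho = 2$.
\end{proof}

Put $\delta = D^{-0.49}$ and $B_t = [t-\delta, 2t+\delta]$. For $t$ near $t_0$, we divide $B_t$ into a \emph{low window} of points $t - w$, a \emph{high window} of points $2t + w$, where $w \in [-2\delta,\delta]$ in both cases, and the \emph{core} $[t+2\delta, 2t-2\delta]$. Three values in $B_t$ satisfy $y_1 + y_2 < y_3$ exactly when the first two are low, the third is high, and $w_1 + w_2 + w_3 > 0$. In particular, a value in the core never takes part in a violation.

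For measurable $f \colon [-2\delta,\delta] \to [0,1]$, define
\[
\psi(f) = -2\delta + \int_{-2\delta}^{\delta} (f - f\log f)\,dw \qquad \text{and} \qquad r_f(\xi) = -2\delta + \big|\{w : f(w) > e^{-\xi}\}\big|,
\]
where $|\cdot|$ denotes length.

\begin{lemma}\label{l:levels}
We have $\psi(f) = \EE[\xi r_f(\xi)]$. Moreover,
\[
\iiint_{w_1+w_2+w_3>0} f_1(w_1)f_2(w_2)f_3(w_3)\,dw \ \ge\ \frac16\,\EE\big(r_{f_1}(\xi_1) + r_{f_2}(\xi_2) + r_{f_3}(\xi_3)\big)_+^3,
\]
with equality when each $f_i$ is nonincreasing.
\end{lemma}

\begin{proof}
For $y \in [0,1]$ we have $y - y\log y = \EE[\xi\one_{y > e^{-\xi}}]$, which gives the first claim. Since $y = \PP(y > e^{-\xi})$, the triple integral is the expected volume of the part of $\prod_i\{f_i > e^{-\xi_i}\}$ where $\sum w_i > 0$. This volume does not increase when each factor is replaced by the interval $[-2\delta, r_{f_i}(\xi_i)]$ of the same length. The region then becomes the simplex $\{w_i \le r_{f_i}(\xi_i),\ \sum w_i > 0\}$, on which $w_i \ge -2\delta$ holds automatically.
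\end{proof}

The next proposition is the main step of the paper.

\begin{prop}\label{p:upper}
Let $t = t_0 + O(\sqrt\delta)$ in setting {\rm (G)}, and $t = t_0$ in setting {\rm (M)}. Then
\[
\log\nu^V(\cK \cap B_t^V) \le (J^* + o(1))\,d/\sqrt D.
\]
\end{prop}

\begin{proof}
Divide $\nu$ by $\nu[t,2t] \le 1$, which can only increase the left side. Now $\nu[t,2t] = 1$. The density of $\nu$ is $\rho + O(\sqrt\delta)$ on the low window and $1 + O(\sqrt\delta)$ on the high window, except that in setting (M) it vanishes on the part $w > 0$ of the high window.

Let $x$ be distributed according to the normalized restriction of $\nu^V$ to $\cK \cap B_t^V$. We must bound $\Phi(1)$. Given all other coordinates, $x_v$ is distributed according to the normalized restriction of $\nu$ to an interval containing the core. Hence every $\mu_v$ with $v$ unrevealed has density at most $2$ with respect to $\nu$.

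Put $\varepsilon = D^{-0.02}$, and consider the families of measures
\[
\alpha^s_v = \frac{\one_{v \in V_s}}{1-s}\,\mu_v^s \qquad \text{and} \qquad \beta^s_v = \frac{\one_{v \in U_s}}{s}\,\mu_v^s.
\]
Each $\beta_v^s$ is a multiple of the point mass at $x_v$. For three families of measures, let
\[
T(\alpha,\alpha',\alpha'') = \frac12\sum_{(a,b,c) \in \cT}(\alpha_a \otimes \alpha'_b \otimes \alpha''_c)\{y_1 + y_2 < y_3\},
\]
and let $T_0 = T(\alpha^\varepsilon,\alpha^\varepsilon,\alpha^\varepsilon)$. Note that $T_0 = O(Dd\delta^3)$.

\smallskip
\emph{Step 1: entropy is lost to violations.}
Let $u \ne v$ be unrevealed. Up to swapping the first two entries, at most three triples contain $u$, $v$ and a revealed coordinate. Each forbids an event for $(x_u,x_v)$. These events are disjoint, because they require $(x_u,x_v)$ to be (low, low), (low, high) and (high, low), respectively. By \eqref{eq:KL}, the divergence of the conditional law of $(x_u,x_v)$ from $\mu_u \otimes \mu_v$ is at least the sum of their probabilities under $\mu_u \otimes \mu_v$. Summing over pairs in \eqref{eq:phi2} gives
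\begin{equation}\label{eq:loss}
-\Phi''(s) \ge 2s\,\EE\big[T(\beta^s,\alpha^s,\alpha^s) + T(\alpha^s,\beta^s,\alpha^s) + T(\alpha^s,\alpha^s,\beta^s)\big].
\end{equation}

\smallskip
\emph{Step 2: the weight of violations is nearly constant.}
We claim that each of the three terms in \eqref{eq:loss} has mean $\EE T_0 + o(d/\sqrt D)$, uniformly for $s \in [\varepsilon,1-\varepsilon]$.

Cut each window into $k = \lceil D^{0.08}\rceil$ equal cells. For a cell $Q$, regard $\alpha^s(Q)$ and $\beta^s(Q)$ as functions on $V$, and let $F = \{v : x_v \in Q\}$. Then
\[
\|\alpha^s(Q)\|_\infty = O\big(\delta/(k\varepsilon)\big) \qquad \text{and} \qquad \EE\sum_v\beta_v^s(Q) = \EE|F| = O(d\delta/k).
\]
Directly from the definitions,
\[
\beta^s(Q) - \one_F = \frac{\one_F(\one_{U_s} - s)}{s}, \qquad
\beta^s(Q) - \alpha^s(Q) = \EE\Big[\frac{\one_F(\one_{U_s} - s)}{s(1-s)} \Bigm| U_s, x_{U_s}\Big].
\]
The set $F$ is independent of $U_s$ and does not depend on $s$. By Lemma~\ref{l:norm}(b) and the convexity of $\|\cdot\|$, the functions $\beta^s(Q)$, $\alpha^s(Q)$ and $\alpha^\varepsilon(Q)$ are all within expected distance $O(\varepsilon^{-1}d\sqrt{\delta\log D/D})$ of $\one_F$, and hence of each other.

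Expand $T$ over triples of cells. Only $O(k^2)$ of these meet the plane $\sum w_i = 0$. Their expected contribution to any of the terms being compared is
\[
O\big(k^2 \cdot D \cdot d\delta/k \cdot (\delta/(k\varepsilon))^2\big) = O(dD^{-0.51}).
\]
Every other triple of cells contributes either $0$ or half a value of $\Theta$. In that value, first replace $\beta^s$ by $\alpha^\varepsilon$, and then replace each $\alpha^s$ by $\alpha^\varepsilon$. In each replacement, the two unchanged arguments are $O(\delta/(k\varepsilon))$ pointwise. By Lemma~\ref{l:norm}(a), the total expected error is
\[
O\Big(k^3 \cdot D \cdot \varepsilon^{-1}d\sqrt{\delta\log D/D} \cdot (\delta/(k\varepsilon))^2\Big) = O\big(dD^{-0.585}\sqrt{\log D}\big).
\]
This proves the claim.

\smallskip
\emph{Step 3: integration.}
Taylor's formula reads
\[
\Phi(1) = \Phi(\varepsilon) + (1-\varepsilon)\Phi'(\varepsilon) + \int_\varepsilon^1(1-s)\Phi''(s)\,ds.
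\]
Here $\Phi(\varepsilon) \le \varepsilon d\log\nu(B_t) = O(dD^{-0.51})$. Also $\int_\varepsilon^{1-\varepsilon}6s(1-s)\,ds = 1 - O(\varepsilon^2)$ and $\varepsilon^2T_0 = O(dD^{-0.51})$. Since $\Phi'' \le 0$, Steps 1 and 2 and \eqref{eq:phi1} give
\begin{equation}\label{eq:meanfield}
\Phi(1) \le \EE\Big[\sum_{v \in V_\varepsilon}H(\mu_v^\varepsilon) - T_0\Big] + o(d/\sqrt D).
\end{equation}

\smallskip
\emph{Step 4: convexity.}
For $v \in V_\varepsilon$, let $f_v$ and $f_v'$ be the restrictions of $\min(1, d\mu_v^\varepsilon/d\nu)$ to the low and high windows, viewed as functions of $w$. In setting (M), take $f_v' = 0$ for $w > 0$. For $v \in U_\varepsilon$, take $f_v = f_v' = 0$.

A probability density $f$ with respect to $\nu$ has entropy $\int(f - f\log f)\,d\nu - 1$, and $y - y\log y$ attains its maximum value $1$ at $y = 1$. The core has measure $1 - 2\rho\delta - 2\delta + O(\delta^{3/2})$. Therefore
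\[
\sum_{v \in V_\varepsilon}H(\mu_v^\varepsilon) \le \sum_{v \in V}\big(\rho\,\psi(f_v) + \psi(f_v')\big) + O\big(d\delta^{3/2} + \delta|U_\varepsilon|\big).
\]
Define $r$ and $r'$ to be $\sqrt D$ times the averages of $r_{f_a}$ and $r_{f_c'}$ over $(a,b,c) \in \cT$. These averages differ from the averages over $V$ by $O(\delta/D)$, and $r' \le 0$ in setting (M). By Lemma~\ref{l:levels}, the sum on the right equals
\[
\frac{d}{\sqrt D}\big(\rho\,\EE[\xi r(\xi)] + \EE[\xi r'(\xi)] + o(1)\big),
\]
where the expectations are over $\xi$ alone. By Lemma~\ref{l:levels} and Jensen's inequality,
\begin{align*}
T_0 &\ge \frac{\rho^2}{12}\sum_{(a,b,c) \in \cT}\EE\big(r_{f_a}(\xi_1) + r_{f_b}(\xi_2) + r_{f'_c}(\xi_3)\big)_+^3 - O(Dd\delta^{7/2}) \\
&\ge \frac{d}{\sqrt D}\Big(\frac{\rho^2}{12}\,\EE\big(r(\xi_1) + r(\xi_2) + r'(\xi_3)\big)_+^3 - o(1)\Big).
\end{align*}
So the bracket in \eqref{eq:meanfield} is at most $(J^* + o(1))d/\sqrt D + O(\delta|U_\varepsilon|)$. The last term has mean $O(dD^{-0.51})$.
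\end{proof}

For the matching lower bound, we choose the low coordinates independently and integrate out the others.

\begin{prop}\label{p:lower}
We have $\log Z \ge (J^* - o(1))\,d/\sqrt D$.
\end{prop}

\begin{proof}
Fix $r$ and $r'$ as in the definition of $J^*$. Rearranging them with respect to the law of $\xi$, we may assume that both are nondecreasing; this does not decrease $J$. For $w \in [-2\delta,\delta]$, put
\[
f(w) = \PP\big(r(\xi) > w\sqrt D\big) \qquad \text{and} \qquad f'(w) = \PP\big(r'(\xi) > w\sqrt D\big).
\]
For large $D$, we have $r_f = r/\sqrt D$ and $r_{f'} = r'/\sqrt D$ almost everywhere.

Take $t = t_0$, and let $\delta^+$ be $\delta$ in setting (G) and $0$ in setting (M). Choose a set $A \subseteq V$ and low values $x_a = t - w_a$ for $a \in A$. For $c \in V$, let $Y_c$ be the minimum of $\delta^+$ and of the numbers $-w_a - w_b$, over all defining inequalities $x_a + x_b \ge x_c$ of $\cK$ with $a,b \in A$. Any choice of $x_c \in [t+2\delta, 2t + Y_c]$ for $c \notin A$ gives a point of $\cK$. This interval has $\nu$-measure $\exp(Y_c - 2\rho\delta + O(\delta^2))$.

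Now choose the low coordinates at random. Independently for each $v$, put $v$ in $A$ with $w_v \in dw$ with probability $\rho f(w)\,dw$. The total probability that $v \in A$ is $\pi = \rho\int f = O(\delta)$. Jensen's inequality gives
\begin{align*}
\log Z &\ge d\Big(-\rho\int f\log f - (1-\pi)\log(1-\pi)\Big) + \EE\sum_{c \notin A}(Y_c - 2\rho\delta) - O(d\delta^2) \\
&= d\rho\,\psi(f) + \sum_{c \in V}\EE Y_c - O(d\delta^2).
\end{align*}
Set
\[
M(w) = \frac{D\rho^2}{2}\iint_{w_1+w_2+w>0}f(w_1)f(w_2)\,dw_1\,dw_2.
\]
For each $c$, the pairs $\{a,b\}$ with $(a,b,c) \in \cT$ are disjoint, and there are at most $D/2$ of them. Each forces $Y_c < w$ with probability $2M(w)/D$. Let $n_c$ count the inequalities $2x_a \ge x_c$, so that $\sum_c n_c \le d$. For $w < \delta^+$,
\[
\PP(Y_c \ge w) \ge (1 - 2M(w)/D)^{D/2} - n_c\pi \ge e^{-M(w)} - O(1/D) - n_c\pi.
\]
We have $e^{-M} \ge f' - f'\log f' - f'M$ pointwise, and $f'$ vanishes above $\delta^+$. Integrating over $w$ and summing over $c$ gives
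\[
\log Z \ge d\Big(\rho\,\psi(f) + \psi(f') - \int f'M\Big) - O(d\delta^2).
\]
By the equality case of Lemma~\ref{l:levels}, the right side is $(J(r,r') - o(1))\,d/\sqrt D$.
\end{proof}

\section{Volumes and the Kunz polyhedron}
\label{sec:kunz}

We first assemble the volume estimates, and then pass to integer points.

\begin{thm}\label{t:Z}
In both settings, $\log Z = (J^* + o(1))\,d/\sqrt D$.
\end{thm}

\begin{proof}
The lower bound is Proposition~\ref{p:lower}. In setting (M), the upper bound follows from Propositions~\ref{p:localM} and~\ref{p:upper}.

In setting (G), \eqref{eq:maxcoord} shows that $\cK \cap [0,3]^V$ has measure $(1-o(1))Z$. Apply Proposition~\ref{p:localG} to the normalized measure on this set, with $\eta = m^{-0.495}$, and put $k = \Lambda^4/\eta$. For large $m$,
\[
Z \le 2\sum_{t,E}\nu^V(\cK_{t,E}), \qquad \text{where} \qquad \cK_{t,E} = \{x \in \cK : x_v \in B_t \text{ for all } v \notin E\}.
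\]
The sum runs over $t \in \eta\ZZ \cap [0,4]$ and $E \subseteq V$ with $|E| \le k$, so it has $e^{o(\sqrt m)}$ terms. Note that
\begin{equation}\label{eq:boxweight}
\nu[t,2t] = 1 - (2e^{-t} - 1)^2.
\end{equation}
If $(2e^{-t} - 1)^2 \ge 8\delta$, then $\nu(B_t) \le 1$, and the term is at most $4^k$. Otherwise $t = t_0 + O(\sqrt\delta)$, and the core has measure at least $1/2$. Replacing the coordinates in $E$ by arbitrary core values sends $\cK_{t,E}$ into $\cK \cap B_t^V$. The term is thus at most $8^k\nu^V(\cK \cap B_t^V)$, and Proposition~\ref{p:upper} applies.
\end{proof}

In setting (M) we have $d/\sqrt D \sim n^{3/2}/\sqrt8$, so Theorem~\ref{t:Z} and Lemma~\ref{l:constants} prove Theorem~\ref{t:metric}. With \eqref{eq:Zgamma}, they also prove the first formula of Theorem~\ref{t:gamma}. The second formula follows from the next lemma.

Write the nonzero Ap\'ery elements of a semigroup as $mz_i + i$ for $1 \le i < m$. By \cite{Kunz,RGGB}, this identifies the semigroups of multiplicity $m$ and genus $g$ with the vectors $z \in \ZZ_{\ge 1}^{m-1}$ such that $|z| = g$ and
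\[
z_i + z_j \ge z_{i+j} \quad (i + j < m), \qquad z_i + z_j + 1 \ge z_{i+j-m} \quad (i + j > m).
\]
We call these \emph{Kunz vectors}.

\begin{lemma}\label{l:sandwich}
For $m \ge 3$ and $g \ge 2m$,
\[
m^{-1}\gamma(m)(g - 2m)^{m-2} \le N_m(g) \le m\,\gamma(m)(g + 3m)^{m-2}.
\]
\end{lemma}

\begin{proof}
Let $d = m-1$. The cubes $z + [2,3)^d$, for Kunz vectors $z$, are disjoint and lie in $\cC(\ZZ_m)$. Each meets the hyperplane $|x| = g + 5d/2$ in a section of relative volume at least $1/d$, since that volume is the maximum density of a sum of $d$ independent uniform variables on $[0,1]$. This gives the upper bound.

Conversely, let $x \in \cC(\ZZ_m)$ with $|x| = g - 2d$. The coordinatewise ceiling $\lceil x\rceil$ lies in the cone, as does every vector $(2,\ldots,2,1,\ldots,1)$. Adding one of these $m$ vectors to $\lceil x\rceil$ gives a Kunz vector with sum $g$. So the cross section is covered by $mN_m(g)$ unit cubes, each of which meets it in relative volume at most $1$.
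\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:typical}]
Fix a small $\zeta > 0$. Call a vector \emph{$\zeta$-typical} if its minimum, its maximum and its empirical distribution function are within $\zeta$ of the asserted limits. Suppose that, along some sequence, a fixed positive proportion of the rescaled Ap\'ery vectors fail to be $2\zeta$-typical.

Take the cone over the corresponding cube sections from the proof of Lemma~\ref{l:sandwich}. Its $\nu^V$-measure is at least $Ze^{-O(m^2/g + \log m)} \ge e^{-o(m)}$. Let $\Omega$ be the part of this cone where $|x|$ is within $m^{2/3}$ of $m$. Then $\nu^V(\Omega) \ge e^{-o(m)}$, and $\Omega \subset [0,3]^V$ by \eqref{eq:maxcoord}. A point $x \in \Omega$ arising from the Kunz vector $z$ has $x_i = (mz_i + i)/g + o(1)$. Hence no point of $\Omega$ is $\zeta$-typical.

Apply Proposition~\ref{p:localG} to the normalized measure on $\Omega$, with $\eta \to 0$ sufficiently slowly. We obtain $t$, and a set $E$ of size at most $\sqrt m$, such that $\Omega$ meets the product set
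\[
P = \{x : x_v \in [t - \eta\Lambda^4, 2t + \eta\Lambda^4] \text{ for all } v \notin E\}
\]
in measure at least $e^{-o(m)}$. By \eqref{eq:boxweight}, we must have $t = \log 2 + o(1)$, and $\Omega$ has probability $e^{-o(m)}$ under the normalized product measure on $P$.

Under that measure, the coordinates outside $E$ are independent, and their common law tends to the density $4e^{-x}$ on $[\log2,\log4]$. So, for some constant $C = C(\zeta) > 0$, the following hold with probability at least $1 - e^{-Cm}$.
\begin{enumerate}[(i)]
\item
The empirical distribution function is within $\zeta$ of its limit.
\item
Every $c \in V$ can be written as $a + b$ with $x_a, x_b < \log 2 + \zeta/2$.
\item
For every $a \in V$ there is $b$ with $x_b < \log 2 + \zeta/2$ and $x_{a+b} > \log 4 - \zeta/2$.
\end{enumerate}
Indeed, (i) follows from Hoeffding's inequality, and each instance of (ii) or (iii) has at least $m/10$ disjoint candidate pairs avoiding $E$. Thus some point of $\Omega$ satisfies (i)--(iii). The inequalities of the cone force all of its coordinates into $(\log2 - \zeta, \log4 + \zeta)$. This point is $\zeta$-typical, a contradiction.
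\end{proof}

\begin{example}
The values of $\gamma(m)$ computed in \cite{KO} give the following, which may be compared with $1.32 < \kappa < 1.57$.
\[
\begin{array}{c|ccccc}
m & 4 & 5 & 6 & 7 & 8 \\ \hline
(\log Z)/\sqrt{m-1} & 1.37 & 1.22 & 1.37 & 1.26 & 1.36
\end{array}
\]
\end{example}

\begin{prob}
Find a closed form for $\kappa$, and determine how $\log Z - \kappa\sqrt m$ depends on the group $G$.
\end{prob}

\section{The oversemigroup cone}
\label{sec:over}

The cross section of the group cone that gives $\lambda(n)$ fixes a single coordinate, and its points behave like random walks. Throughout this section, $q > n$ is coprime to $n$, and all estimates are uniform in $q$. Put $\theta = q/n$ and $\sigma = \sqrt{\theta(1+\theta)}$, so that $\theta \le \sigma \le \sqrt2\,\theta$. For $z \in \ZZ_{\ge 0}^n$, write
\[
y_i = z_1 + \cdots + z_i, \qquad X_i = (\theta - z_i)/\sigma, \qquad x_i = X_1 + \cdots + X_i.
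\]
If $|z| = q$, then $x_0 = x_n = 0$, and we read the indices of $x$ modulo $n$. Call such a vector $z$ \emph{admissible} if $x_i + x_j \ge x_{i+j}$ for all $i,j \in \ZZ_n$. The next lemma restates the correspondence of \cite{HW,KO}.

\begin{lemma}\label{l:admissible}
There are exactly $o(n,q)$ admissible vectors.
\end{lemma}

\begin{proof}
Given $S$ containing $n$ and $q$, let $w_i$ be its least element congruent to $iq$ modulo $n$. Then $z_i = (w_{i-1} + q - w_i)/n$ is a nonnegative integer, $|z| = q$, and $w_i = n\sigma x_i$. So $z$ is admissible. Conversely, an admissible $z$ gives integers $w_i = iq - ny_i$ that are subadditive on $\ZZ_n$, and hence nonnegative. The union of the sets $w_i + n\ZZ_{\ge0}$ is a numerical semigroup containing $n$ and $q$. The two constructions are mutually inverse.
\end{proof}

Let $z_1,\ldots,z_n$ be independent geometric random variables on $\ZZ_{\ge0}$ with mean $\theta$. Conditioned on $|z| = q$, the vector $z$ is uniform over $\binom{q+n-1}{n-1}$ possibilities. To prove Theorem~\ref{t:lambda}, we must show that
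\[
P^* = \PP\big(z \text{ is admissible} \bigm| |z| = q\big) = e^{-(1/4+o(1))\log^2 n}.
\]
The formula for $\lambda(n)$ then follows by letting $q \to \infty$.

\begin{lemma}\label{l:geometric}
Consider $n - o(n)$ independent geometric variables $z_i$ whose means are uniformly $(1+o(1))\theta$, and put $W_i = (\EE z_i - z_i)/\sigma$. There is an absolute constant $c > 0$ for which the following hold.
\begin{enumerate}[(a)]
\item
For a run of $l$ of the $W_i$, the probability that some partial sum exceeds $u$ in absolute value is at most $2e^{-c\min(u^2/l,\,u)}$. If $u = o(l)$, it is at most $2e^{-(1-o(1))u^2/(2l)}$.
\item
If $u = o(l)$ and $u^2/l \to \infty$, the sum of the run is at least $u$ with probability $e^{-(1+o(1))u^2/(2l)}$. The same holds for the event that it is at most $-u$.
\item
The sum of all the $z_i$ takes each integer value within $\sigma$ of its mean with probability between $c/(\sigma\sqrt n)$ and $1/(c\sigma\sqrt n)$. Conditioning on such a value multiplies by $O(1)$ the probability of any event that does not depend on some $n/5$ of the variables.
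\end{enumerate}
\end{lemma}

\begin{proof}
From $\EE e^{uz_i} = (1 - (e^u - 1)\EE z_i)^{-1}$ we get $\log\EE e^{uW_i} = (1+o(1))u^2/2 + O(|u|^3)$, uniformly for $|u|$ below an absolute constant. Part (a) is then the Chernoff bound with Doob's maximal inequality. Part (b) is the usual moderate deviation estimate, given by the G\"artner--Ellis theorem \cite{DZ}.

For (c), we use Bender's theorem \cite{Bender}: log-concave distributions on $\ZZ$ that satisfy the central limit theorem, with variance tending to infinity, satisfy the uniform local limit theorem. Sums of independent geometric variables are log-concave, and Lyapunov's condition holds here. This gives the first assertion. It also shows that the sum of the unused variables has all point probabilities $O(1/(\sigma\sqrt n))$, which gives the second.
\end{proof}

Admissibility forces the walk $x$ to rise steeply at its start and to fall steeply at its end. Each end costs $\frac18\log^2 n$ in the exponent. A similar constraint on one end defines prefix normal words, for which Balister and Gerke \cite{BG} showed that the cost has order $\log^2 n$. We borrow from them the idea of a slowly decaying bias.

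\begin{prop}\label{p:overupper}
We have $P^* \le e^{-(1/4-o(1))\log^2 n}$.
\end{prop}

\begin{proof}
Fix a small $\varepsilon > 0$. Let $k_1 = \lceil n^\varepsilon\rceil$, $k_2 = \lfloor n^{1-\varepsilon}\rfloor$ and $b(k) = \sqrt{2(1-\varepsilon)k\log(n/k)}$. By Lemma~\ref{l:geometric}(c), we may bound the probabilities below without conditioning on $|z|$.

For $k_1 \le k \le k_2$, the first half of $z$ contains at least $n/(3k)$ disjoint runs of length $k$. By Lemma~\ref{l:geometric}(b), each has $X$-sum at least $b(k)$ with probability $(n/k)^{-1+\varepsilon+o(1)}$, and likewise for $X$-sum at most $-b(k)$. So runs of both kinds exist for every such $k$, except with probability $O(\exp(-n^{\varepsilon^2/2}))$. When they do, admissibility forces
\begin{equation}\label{eq:ends}
X_1 + \cdots + X_k \ge b(k) \quad \text{and} \quad X_{n-k+1} + \cdots + X_n \le -b(k) \qquad (k_1 \le k \le k_2).
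\end{equation}

Put $a_i = b(k_1)/k_1$ for $i \le k_1$, $a_i = b(i) - b(i-1)$ for $k_1 < i \le k_2$, and $a_{k_2+1} = 0$. Since $b$ is increasing and concave on $[0,k_2]$, the $a_i$ are nonincreasing, and they are all $o(1)$. The first half of \eqref{eq:ends} implies
\[
\sum_i a_iX_i = \sum_{k=k_1}^{k_2}(a_k - a_{k+1})x_k \ge \sum_i a_i^2.
\]
By the Chernoff bound, this has probability at most $\exp(-(\frac12 - o(1))\sum a_i^2)$. The same holds, independently, for the second half. Finally,
\[
\sum_i a_i^2 \ge (1-o(1))\int_{k_1}^{k_2}\frac{(1-\varepsilon)\log(n/k)}{2k}\,dk = \Big(\frac{(1-\varepsilon)(1-2\varepsilon)}{4} - o(1)\Big)\log^2 n.
\]
Letting $\varepsilon \to 0$ completes the proof.
\end{proof}

\begin{prop}\label{p:overlower}
We have $P^* \ge e^{-(1/4+o(1))\log^2 n}$.
\end{prop}

\begin{proof}
Fix $0 < \varepsilon < 1/10$. Let $k = \lceil\log^{3/2}n\rceil$, write $[i] = \min(i,n-i)$, and put
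\[
\beta(j) = \sqrt{2j\big(\log(n/j) + \varepsilon\log n\big)}.
\]
For large $n$, the function $\beta$ is increasing and concave on $(0,n/2]$, with $\beta'(j) \le \beta(j)/(2j)$ and $\beta(k) = o(k)$. We build admissible vectors in three parts.

\smallskip
\emph{The first $k$ entries.}
Let $u_i = n^{-3/i}/11$. We require $z_1 \le \cdots \le z_k$ and $z_i \le \theta u_i$. We have $\PP(z_i \le \theta u_i) \ge u_i/4$, and sorting preserves these upper bounds because $u_i$ increases. So the requirement has probability at least $\prod_i(u_i/4)/k! = e^{-o(\log^2 n)}$. It makes $x$ increase from $0$ to a height $h = x_k \in [k/2,k]$.

\smallskip
\emph{The last entry.}
We require $-X_n \in [h,h+1]$, which has probability $e^{-O(k)}$. This implies $z_n \ge k\theta - y_k \ge y_k$.

\smallskip
\emph{The middle entries.}
Fix the entries chosen so far. For $k \le i < n$, let $b(i) = \beta(\max([i],k)) - \beta(k)$, so that $b(k) = b(n-1) = 0$. For $k < i < n$, let $a_i = b(i) - b(i-1)$. Then $a_i = o(1)$ and
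\[
\sum_i a_i^2 \le 2\int_k^{n/2}\frac{\beta(j)^2}{4j^2}\,dj \le \big(\tfrac12 + \varepsilon\big)\log^2 n.
\]
Let $Q$ be the law under which the middle entries are independent geometric variables with means $\theta - \sigma a_i$. Put $W_i = X_i - a_i$ and $Y_i = W_{k+1} + \cdots + W_i$, so that
\begin{equation}\label{eq:profile}
x_i = h + b(i) + Y_i = h + \beta([i]) + Y_i + o(k) \qquad (k \le i < n).
\end{equation}
The condition $|z| = q$ prescribes a value for the sum of the middle entries. It gives $Y_{n-1} \in [0,1]$, so that value is within $\sigma$ of the mean under $Q$.

We claim that under $Q$, conditioned on $|z| = q$, the following hold with probability $1 - o(1)$.
\begin{enumerate}[(i)]
\item
Every run of $l \le k$ middle entries has $z$-sum at least $y_l$.
\item
Every run of $l \le n/4$ middle entries has $W$-sum at most $(1 - \varepsilon/5)\beta(l) + o(k)$ in absolute value.
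\item
$|Y_i| \le o(\beta([i])) + o(k)$ for all $k \le i < n$.
\item
The likelihood ratio of $Q$ to the original law of the middle entries is at most $e^{(1/4+\varepsilon)\log^2 n}$.
\end{enumerate}
Each run in (i) and (ii) lies in one of three intervals of length $n/2$. For (iii) and (iv), we treat the two halves of $z$ separately, using $|Y_{n-1}| \le 1$ to sum from the right end in (iii). So by Lemma~\ref{l:geometric}(c), it suffices to estimate the failure probabilities without conditioning.

For (i), we have $y_l \le l\theta u_l$, and $y_l = 0$ if $\theta u_l < 1$. If $\theta u_l \ge 1$, then since point probabilities are at most $2/\theta$, a given run fails with probability at most
\[
\binom{y_l + l}{l}\Big(\frac2\theta\Big)^l \le (4eu_l)^l \le n^{-3}.
\]

For (ii), Lemma~\ref{l:geometric}(a) first shows that, with probability $1-o(1)$, all runs of every length $l$ have $W$-sum $O(\sqrt{l\log n} + \log n)$. This settles $l \le k$. For $l > k$, let $K$ be the power of two with $K \le l < 2K$, and shrink the run until its endpoints lie on a grid of spacing $\lceil Kn^{-\varepsilon/8}\rceil$. This changes its length by $o(l)$ and its sum by $o(\sqrt l)$. For each $K$ there are $O(n^{1+\varepsilon/4}/K)$ shrunken runs. By Lemma~\ref{l:geometric}(a), one of length $l'$ has sum exceeding $\sqrt{2l'(\log(n/K) + \frac\varepsilon2\log n)}$ in absolute value with probability at most $Kn^{-1-\varepsilon/2+o(1)}$. A union bound gives (ii), since $\sqrt{(1+\varepsilon/2)/(1+\varepsilon)} < 1 - \varepsilon/5$.

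For (iii), the same lemma, applied on dyadic scales from each end, gives $|Y_i| \le \sqrt{[i]}\,\log^{1/4}n + o(k)$ for all $i$. This suffices because $\beta(j) \ge \sqrt{2\varepsilon j\log n}$.

For (iv), $Q$ tilts $X_i$ exponentially with a parameter $\tau_i = (1+o(1))a_i$. The logarithm of the likelihood ratio is $(\frac12 + o(1))\sum a_i^2 + \sum\tau_iW_i$. Each half of the last sum has variance $O(\log^2 n)$, so Chebyshev's inequality applies. The claim follows.

By Lemma~\ref{l:geometric}(c), the probability of the prescribed middle sum under $Q$ is at least a constant times $\PP(|z| = q)$. Undoing the tilt with (iv), and summing over the choices of the other entries, we find that the vectors constructed have conditional probability at least $e^{-(1/4 + \varepsilon + o(1))\log^2 n}$.

\smallskip
\emph{Admissibility.}
It remains to verify $x_i + x_j \ge x_l$ for $0 < i,j < n$, where $l \in [0,n)$ is the residue of $i+j$.

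Suppose $j \le k$. We need the cyclic run $z_{i+1},\ldots,z_{i+j}$ to have sum at least $y_j$. This holds if the run contains $z_n$, or if it lies among the first $k$ entries, which are sorted. Otherwise it consists of the last $j' \ge 0$ of the first $k$ entries, followed by $j - j'$ middle entries. The former have sum at least $y_j - y_{j-j'}$, and the latter have sum at least $y_{j-j'}$ by (i).

By symmetry, we may now assume $i,j > k$ and $[j] \le [i]$. By \eqref{eq:profile} and (iii), both $x_i$ and $x_j$ are at least $h/2$, which settles the case $l \le k$. Suppose $l > k$. Since $[l] \le [i] + [j]$, concavity gives
\[
\beta([l]) - \beta([i]) \le [j]\,\beta'([i]) \le \tfrac12\sqrt{[j]/[i]}\ \beta([j]).
\]
Hence, by \eqref{eq:profile},
\[
x_i + x_j - x_l \ge h - o(k) + \Big(1 - \tfrac12\sqrt{[j]/[i]}\Big)\beta([j]) - |Y_j| - |Y_l - Y_i|.
\]
If $[i] \le 25\varepsilon^{-2}[j]$, then (iii) bounds each of $|Y_i|$, $|Y_j|$ and $|Y_l|$ by $o(\beta([j])) + o(k)$, and the right side is positive. Otherwise the coefficient of $\beta([j])$ is at least $1 - \varepsilon/10$. In this case $|l - i| = [j] \le n/4$, so (ii) bounds $|Y_l - Y_i|$ by $(1 - \varepsilon/5)\beta([j]) + o(k)$, while (iii) bounds $|Y_j|$. The right side is again positive. Letting $\varepsilon \to 0$ completes the proof.
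\end{proof}

Lemma~\ref{l:admissible} and Propositions~\ref{p:overupper} and~\ref{p:overlower} together prove Theorem~\ref{t:lambda}.

\begin{prob}
Determine the order of $\log(n!\,\lambda(n)) + \frac14\log^2 n$.
\end{prob}

\end{document}
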